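\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conclusion}[proposition]{Conclusion}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\kk{{\Bbbk}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cG{{\mathcal G}}
\def\End{\operatorname{End}}
\def\Coker{\operatorname{Coker}}
\def\gr{\operatorname{gr}}
\def\lto{\longrightarrow}

\title[Compatible gradings of Leavitt path algebras]{Compatible gradings, Leavitt path algebras, and the sign of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Leavitt path algebras, Cuntz splice, flow equivalence, graded Grothendieck groups, Rees algebras}

\begin{document}

\begin{abstract}
A Morita equivalence between the Leavitt path algebras of two finite irreducible graphs produces two gradings on one algebra. We prove, over an arbitrary field, that the determinants $\det(1-A)$ of the two graphs coincide whenever the positive part of one grading is homogeneous for the other. This gives a characterization of flow equivalence that involves neither the involution nor the diagonal subalgebra. It is a partial result on the algebraic Kirchberg--Phillips problem: arbitrary Morita equivalences are not covered.
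\end{abstract}

\maketitle

\section*{Introduction}

A finite directed graph $E$ with adjacency matrix $A_E$ defines a shift of finite type and, for any field $\kk,$ a Leavitt path algebra $L(E).$ We call $E$ {\sf irreducible} if it is strongly connected, has at least one edge, and is not a single cycle. By a theorem of Franks \cite{Fr}, the shifts of two irreducible graphs are flow equivalent exactly when the groups $\Coker(1-A)$ are isomorphic and the integers $\det(1-A)$ are equal. The group is the Grothendieck group of $L(E),$ and it determines the absolute value of the determinant. Only the sign of the determinant has no known description in terms of the algebra.

Flow equivalent graphs have Morita equivalent Leavitt path algebras \cite{ALPS}. Whether the sign is a Morita invariant is the main point of the algebraic Kirchberg--Phillips problem \cite{AALP, ALPS}. The standard test case consists of the Leavitt algebra $L_2$ and its Cuntz splice $L_{2-}.$ Their Grothendieck groups vanish, and their determinants are $-1$ and $1.$ The corresponding $C^*$-algebras are isomorphic \cite{Ro}. A recent discussion of the algebraic question can be found in \cite{Kh}.

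The sign is known to be preserved when an equivalence respects some additional structure. Johansen and S{\o}rensen \cite{JS} showed that $L_2$ and $L_{2-}$ are not $*$-isomorphic over $\ZZ.$ Isomorphisms preserving the diagonal subalgebra give isomorphisms of the graph groupoids \cite{CR}, and these preserve the determinant by a theorem of Matsumoto and Matui \cite{MM}. Graded equivalences preserve the graded Grothendieck group \cite{Ha}, and with it the polynomial $\det(1-zA).$ Bilich and Dor-On \cite{BD} have recently related graded equivalence to strong shift equivalence.

In this paper we consider equivalences that need not preserve any of these structures. After the two module categories are identified, the standard gradings of $L(E)$ and $L(F)$ become two gradings of one algebra. We call them {\sf compatible} if the positive (or the negative) part of the second grading is a homogeneous subspace for the first. We prove that compatibility forces
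\[
\det(1-A_E)=\det(1-A_F)
\]
over any field (Theorem \ref{main}). More precisely, the polynomials $\det(1-zA_E)$ and $\det(1-wA_F),$ which are different in general, are two specializations of one polynomial in two variables. Conversely, flow equivalent graphs always admit an equivalence with compatible gradings (Theorem \ref{flow}).

The proof has two steps. In Section \ref{markov} we find a presentation, by a square matrix, of the Grothendieck group of a Leavitt path algebra equipped with an arbitrary second grading that commutes with the standard one. For this we use finite-dimensional subalgebras, not necessarily semisimple, in the role that Markov partitions play in the work of Williams \cite{Wi}. In Section \ref{compat} we compare this group with the graded Grothendieck group of the other graph by means of a Rees algebra. The comparison follows the pattern of Quillen's theorem on filtered rings \cite{Qu}. Our filtration is unbounded in both directions, and boundedness is replaced by a nilpotence argument. Section \ref{cases} contains the applications.

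We do not settle the algebraic Kirchberg--Phillips problem. We do not know how to replace an arbitrary Morita equivalence by one with compatible gradings.

\section{Preliminaries}

\subsection{Graded algebras and their Grothendieck groups}

All algebras are unital algebras over a field $\kk,$ and all modules are right modules. For a graded algebra $R$ we denote by $K_0^{\gr}(R)$ the Grothendieck group of finitely generated graded projective modules. If the grading group is $\ZZ,$ it is a module over a ring of Laurent polynomials in one variable, which acts by raising all degrees by one. If the grading group is $\ZZ^2,$ we say that $R$ is {\sf bigraded}, and we write $z$ and $w$ for the variables raising the first and the second degree.

A $\ZZ$-graded algebra $R$ is {\sf strongly graded} if $R_iR_j=R_{i+j}$ for all $i,j.$ This holds if and only if $R$ is a generator of the category of graded modules. In this case $X\mapsto X_0$ is an equivalence between graded $R$-modules and $R_0$-modules \cite{Da}.

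An idempotent $p\in R$ is {\sf full} if $RpR=R.$ If $p$ is full and has degree zero, then $X\mapsto Xp$ is an equivalence between graded $R$-modules and graded $pRp$-modules, and it commutes with shifts.

If a module over a commutative ring is presented by a square matrix, then the ideal generated by the determinant is the zeroth Fitting ideal, so it depends only on the module. The units of $\ZZ[z^{\pm1}]$ are the elements $\pm z^n.$ This gives the following statement.

\begin{lemma}\label{fitting}
Suppose that two square matrices over $\ZZ[z^{\pm1}]$ present isomorphic modules. Then their determinants differ by a factor $\pm z^n.$ If both determinants are polynomials in $z$ with constant term $1,$ then they are equal.
\end{lemma}

\subsection{Leavitt path algebras}

Let $E$ be an irreducible graph with source and range maps $s$ and $r.$ The algebra $L(E)$ is generated by pairwise orthogonal idempotents $v,$ one for each vertex, and by elements $e,e^*,$ one pair for each edge. The relations are
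\[
e=s(e)\,e\,r(e),\qquad e^*=r(e)\,e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*.
\]
The {\sf standard grading} is given by $\deg e=1$ and $\deg e^*=-1.$ We use the following known facts.

\begin{itemize}
\item[(L1)] The algebra $L(E)$ is simple and strongly graded, and $K_0(L(E))\cong\Coker(1-A_E).$ Its degree zero component is the increasing union of the finite-dimensional subalgebras $D_n(E)$ spanned by the elements $\mu\nu^*,$ where $\mu$ and $\nu$ are paths of length $n$ (see \cite{AAS, Ha}).
\item[(L2)] The algebras $L(E)$ and $L(E)[t]$ are regular coherent. This means that their finitely presented modules form abelian categories and have finite projective dimension \cite[Sec.~7]{ABC}.
\end{itemize}
It is clear from the relations that $e^*D_n(E)f\subseteq D_{n-1}(E)$ for all edges $e,f$ and all $n\ge1.$ By the Perron--Frobenius theorem, the spectral radius $\rho(A_E)$ is greater than $1$ and has a strictly positive eigenvector.

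\begin{definition}
A $\ZZ$-grading of an algebra $\cL$ is called an {\sf $E$-grading} if there is a full idempotent $p\in\cL$ of degree zero such that $p\cL p$ is isomorphic to $L(E)$ as a graded algebra.
\end{definition}

Every finitely generated projective $L(E)$-module is a direct sum of modules $vL(E)$ \cite{AAS}, so it can be graded. Hence an algebra has an $E$-grading if and only if it is Morita equivalent to $L(E).$

\begin{lemma}\label{contract}
Let $\cL=\bigoplus\cL_j$ be an $E$-grading. Then $\cL$ is strongly graded. Moreover, $\cL_0$ is an increasing union of finite-dimensional unital subalgebras $D_n,$ $n\ge n_0,$ with the following property: for any $u\in\cL_1$ and $v\in\cL_{-1}$ one has
\[
vD_nu\subseteq D_{n-1}\qquad\text{for all sufficiently large } n.
\]
\end{lemma}

\begin{proof}
The equivalence $X\mapsto Xp$ sends $p\cL$ to $L(E).$ Thus $p\cL$ is a generator of the category of graded $\cL$-modules. Then $\cL$ is a generator too, so it is strongly graded. Furthermore, $\cL$ is a graded direct summand of $(p\cL)^m$ for some $m.$ Therefore $\cL\cong\varepsilon M_m(L(E))\varepsilon$ as a graded algebra, where $\varepsilon$ is an idempotent matrix with entries of degree zero.

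Choose $n_0$ with $\varepsilon\in M_m(D_{n_0}(E))$ and put $D_n=\varepsilon M_m(D_n(E))\varepsilon.$ Regarding the edges as scalar matrices, we have
\[
vxu=\sum_{e,f}(ve)(e^*xf)(f^*u).
\]
For large $n$ the degree zero matrices $ve$ and $f^*u$ have entries in $D_{n-1}(E).$ For $x\in D_n$ the same is true of $e^*xf.$
\end{proof}

\section{Bigraded algebras and Markov subalgebras}\label{markov}

\subsection{Markov subalgebras}

In this section $F$ is an irreducible graph and $\cL=\bigoplus\cL_{a,j}$ is a bigraded algebra whose second grading $\cL_j=\bigoplus_a\cL_{a,j}$ is an $F$-grading. Nothing is assumed about the first grading. In particular, the vertices and the edges of $F$ need not be homogeneous for it.

Given elements $u_1,\dots,u_m$ and $v_1,\dots,v_m$ of $\cL$ and a word $\mu=\mu_1\dots\mu_r$ in the letters $1,\dots,m,$ we write $u_\mu=u_{\mu_1}\cdots u_{\mu_r}$ and $v_\mu=v_{\mu_r}\cdots v_{\mu_1}.$

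\begin{definition}
A {\sf Markov system} in $\cL$ consists of a finite-dimensional graded unital subalgebra $B\subseteq\cL_0$ and of elements $u_i\in\cL_{a_i,1}$ and $v_i\in\cL_{-a_i,-1},$ $i=1,\dots,m,$ such that
\begin{itemize}
\item[(M1)] $\sum_iu_iv_i=1;$
\item[(M2)] $v_iBu_l\subseteq B$ for all $i,l;$
\item[(M3)] for any $x\in\cL_0$ there is $r$ such that $v_\mu xu_\nu\in B$ for all words $\mu,\nu$ of length $r.$
\end{itemize}
\end{definition}

\begin{lemma}\label{exist}
The algebra $\cL$ has a Markov system.
\end{lemma}

\begin{proof}
By Lemma \ref{contract} we have $1\in\cL_1\cL_{-1}.$ Taking the component of bidegree $(0,0)$ in such an expression, we obtain elements $u_i,v_i$ satisfying (M1). By the same lemma, there is $n$ such that $v_iD_Nu_l\subseteq D_{N-1}$ for all $i,l$ and all $N\ge n.$

Let $B$ be the span of those elements of $D_n$ that are homogeneous for the first grading. This is a finite-dimensional graded unital subalgebra. The operators $x\mapsto v_ixu_l$ preserve $D_n$ and send homogeneous elements to homogeneous elements. This gives (M2).

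If $x\in D_N$ is homogeneous and $r\ge N-n,$ then all the elements $v_\mu xu_\nu$ with $\mu,\nu$ of length $r$ are homogeneous and lie in $D_n.$ Hence they lie in $B.$ Since $\cL_0$ is spanned by homogeneous elements, (M3) follows.
\end{proof}

Fix a Markov system. For $r\ge0$ put
\[
P_r=\sum_{|\mu|=r}u_\mu B\subseteq\cL_r,\qquad B_r=\sum_{|\mu|=|\nu|=r}u_\mu Bv_\nu\subseteq\cL_0.
\]
We have $\sum_{|\mu|=r}u_\mu v_\mu=1,$ and $v_\mu u_\nu\in B$ whenever $|\mu|=|\nu|.$ Therefore
\begin{equation}\label{descr}
P_r=\{y\in\cL_r:\ v_\mu y\in B\},\qquad B_r=\{x\in\cL_0:\ v_\mu xu_\nu\in B\},
\end{equation}
where the conditions are imposed for all words of length $r.$ It follows that the $B_r$ are finite-dimensional graded subalgebras and that $P_r$ is a graded $B_r$--$B$-bimodule. By (M2) and (M3),
\[
B=B_0\subseteq B_1\subseteq\cdots,\qquad \bigcup_rB_r=\cL_0.
\]
In particular, $P_1$ is a $B$-bimodule.

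\begin{lemma}\label{mult}
The right $B$-module $P_r$ is finitely generated projective, and multiplication gives graded isomorphisms
\[
B_r\cong\End_B(P_r),\qquad P_r\otimes_BP_{r'}\cong P_{r+r'},\qquad P_r\otimes_B\cL\cong\cL.
\]
\end{lemma}

\begin{proof}
The elements $u_\mu$ and the maps $y\mapsto v_\mu y$ form a dual basis of $P_r.$ The inverse of the first map is $f\mapsto\sum_{|\mu|=r}f(u_\mu)v_\mu.$ The inverses of the other two are given by $x\mapsto\sum_{|\mu|=r}u_\mu\otimes v_\mu x,$ which is well defined by (\ref{descr}).
\end{proof}

\subsection{A presentation of the Grothendieck group}

Let $Q_1,\dots,Q_N$ represent the indecomposable graded projective $B$-modules up to shift. Since $B$ is finite-dimensional, their classes form a basis of $G=K_0^{\gr}(B)$ over $\ZZ[z^{\pm1}].$ After the grading is forgotten, they form a complete list of pairwise nonisomorphic indecomposable projective $B$-modules \cite{GG}. Define a matrix $M(z)$ by the rule
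\[
[Q_i\otimes_BP_1]=\sum_lM_{il}(z)\,[Q_l].
\]
Its entries are Laurent polynomials with nonnegative integer coefficients.

Put $X_i=Q_i\otimes_B\cL,$ where $Q_i$ is placed in second degree zero. Up to shift, $X_i$ has the form $\varepsilon\cL$ for a nonzero idempotent $\varepsilon\in B.$ Hence $X_i\ne0.$

\begin{proposition}\label{present}
Every finitely generated bigraded projective $\cL$-module is a direct sum of shifts of the modules $X_i.$ The $\ZZ[z^{\pm1},w^{\pm1}]$-module $K_0^{\gr}(\cL)$ is presented by the generators $[X_i]$ and the relations
\begin{equation}\label{rel}
[X_i]=w\sum_lM_{il}(z)\,[X_l],\qquad i=1,\dots,N.
\end{equation}
\end{proposition}

\begin{proof}
The second grading is strong, so bigraded $\cL$-modules are equivalent to graded $\cL_0$-modules. Any idempotent matrix over $\cL_0,$ and any equivalence between two such matrices, is defined over some $B_r.$ Therefore
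\[
K_0^{\gr}(\cL)=\varinjlim_rK_0^{\gr}(B_r).
\]

Let $Y$ be a finitely generated graded projective $B_r$-module, and put $Q=Y\otimes_{B_r}P_r.$ By Lemma \ref{mult}, the correspondence $Y\mapsto Q$ identifies $K_0^{\gr}(B_r)$ with the submodule $G_r\subseteq G$ generated by those $[Q_i]$ that occur, up to shift, in $P_r.$ The same lemma shows that the transition map $G_r\to G_{r+1}$ is the restriction of the operator
\[
\theta:G\lto G,\qquad\theta[Q]=[Q\otimes_BP_1].
\]
It also shows that $Y\otimes_{B_r}\cL\cong Q\otimes_B\cL,$ where now $Q$ is placed in second degree $r.$ This proves the first assertion. It also shows that the map $G_r\to K_0^{\gr}(\cL)$ sends $[Q_i]$ to $w^r[X_i].$

We have $\theta^rG\subseteq G_r.$ Since $P_{r+1}\cong P_1\otimes_BP_r,$ we also have $G_{r+1}\subseteq G_r.$ Each $G_r$ is generated by a subset of a fixed finite basis, so $G_r=G_{r_0}$ for some $r_0$ and all $r\ge r_0.$ Thus $\theta^{r_0}G$ is contained in every $G_r.$ Consequently,
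\[
\varinjlim_rG_r=\varinjlim\bigl(G\stackrel{\theta}{\lto}G\stackrel{\theta}{\lto}\cdots\bigr)=G[w^{\pm1}]/(1-w\theta),
\]
where the $r$-th copy of $G$ maps to the last module by multiplication by $w^r.$ This is the presentation (\ref{rel}).
\end{proof}

The algebra $L(F)$ with the trivial first grading has the Markov system consisting of the subalgebra $D_0(F)$ and the elements $e,e^*.$ In this case Proposition \ref{present} is the familiar description of the graded Grothendieck group \cite{Ha}. Namely, every finitely generated graded projective module is a sum of shifts of the modules $vL(F),$ and the defining relations are
\begin{equation}\label{standard}
[vL(F)]=w\sum_{v'}A_F(v,v')\,[v'L(F)].
\end{equation}

\begin{corollary}\label{specz}
One has $\det(1-wM(1))=\det(1-wA_F).$
\end{corollary}

\begin{proof}
Our Markov system remains a Markov system if the first grading is replaced by the trivial one, and its matrix becomes $M(1).$ By Proposition \ref{present}, the matrix $1-wM(1)$ presents the Grothendieck group of $\cL$ with its $F$-grading. By (\ref{standard}), so does $1-wA_F.$ It remains to apply Lemma \ref{fitting}.
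\end{proof}

\section{Compatible gradings and the determinant}\label{compat}

\subsection{The associated bigraded algebra}

Let $E$ and $F$ be irreducible graphs. Let $\cL$ be an algebra with an $E$-grading $\gamma$ and an $F$-grading $\delta.$ We denote their components by $\cL^\gamma_a$ and $\cL^\delta_j.$

\begin{definition}\label{defcomp}
The pair $(\gamma,\delta)$ is called {\sf compatible} if at least one of the subspaces $\bigoplus_{j>0}\cL^\delta_j$ and $\bigoplus_{j<0}\cL^\delta_j$ is $\gamma$-graded, that is, contains the $\gamma$-homogeneous components of all its elements.
\end{definition}

From now on we assume that the pair is compatible. Put
\[
\Phi^b=\bigoplus_{\sigma j\ge b}\cL^\delta_j,
\]
where the sign $\sigma=\pm1$ is chosen so that $\Phi^1$ is $\gamma$-graded. This is a decreasing multiplicative filtration with $\bigcup\Phi^b=\cL$ and $\bigcap\Phi^b=0.$

\begin{lemma}
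All the subspaces $\Phi^b$ are $\gamma$-graded.
\end{lemma}

\begin{proof}
Since $\delta$ is strong, $\Phi^b=(\Phi^1)^b$ for $b\ge1,$ and this subspace is $\gamma$-graded. For arbitrary $b$ choose $m\ge1$ with $b+m\ge1.$ Then
\[
\Phi^b=\{x\in\cL:\ x\Phi^m\subseteq\Phi^{b+m}\},
\]
because $1\in\Phi^m\Phi^{-m}.$ The right-hand side is $\gamma$-graded, since $\Phi^m$ and $\Phi^{b+m}$ are.
\end{proof}

Thus the Rees algebra
\[
\cR=\bigoplus_{b\in\ZZ}\Phi^bt^{-b}\subseteq\cL[t^{\pm1}]
\]
is bigraded. We give the subspace $(\cL^\gamma_a\cap\Phi^b)t^{-b}$ the bidegree $(a,\sigma b),$ so that the central element $t$ has bidegree $(0,-\sigma).$ We need three properties of $\cR.$

\begin{itemize}
\item[(R1)] The rule $x\mapsto xt^{-\sigma j}$ for $x\in\cL^\delta_j$ defines an isomorphism of algebras $\cL[t]\cong\cR.$ By (L2) and Morita invariance, $\cL$ and $\cR$ are regular coherent.
\item[(R2)] The quotient $\overline{\cL}=\cR/t\cR$ is bigraded. With its second grading it is isomorphic to $(\cL,\delta).$ Hence the results of Section \ref{markov} apply to $\overline{\cL}.$
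\item[(R3)] We have $\cR[t^{-1}]=\cL[t^{\pm1}].$ Setting $t=1$ is an equivalence between bigraded modules over this algebra and $\gamma$-graded $\cL$-modules.
\end{itemize}

\begin{lemma}\label{lift}
Reduction modulo $t$ gives a bijection between the isomorphism classes of finitely generated bigraded projective modules over $\cR$ and over $\overline{\cL}.$
\end{lemma}

\begin{proof}
Let $T$ be the algebra of degree-preserving endomorphisms of a finitely generated bigraded free $\cR$-module. For suitable integers $a_i,b_i$ it consists of the matrices $(x_{il})$ with
\[
x_{il}\in\cL^\gamma_{a_i-a_l}\cap\Phi^{b_i-b_l}.
\]
Reduction modulo $t$ maps $T$ onto the analogous algebra for $\overline{\cL}.$ The kernel $I$ consists of the matrices in $T$ with $x_{il}\in\Phi^{b_i-b_l+1}.$

Dropping the conditions on the filtration, we embed $T$ in the algebra of degree-preserving endomorphisms of a finitely generated $\gamma$-graded free $\cL$-module. Since $\gamma$ is strong, this larger algebra is a corner of a matrix algebra over $\cL^\gamma_0.$ By Lemma \ref{contract}, it is a union of finite-dimensional subalgebras.

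Now let $x\in I.$ The entries of all powers of $x$ span a finite-dimensional subspace of $\cL.$ This subspace meets $\Phi^b$ trivially for large $b.$ On the other hand, the $(i,l)$ entry of $x^n$ lies in $\Phi^{b_i-b_l+n}.$ Hence $x$ is nilpotent.

Thus $I$ is a nil ideal. Idempotents lift modulo a nil ideal, and two idempotents are equivalent if their images are. This proves the lemma.
\end{proof}

\begin{proposition}\label{compare}
There is an isomorphism of $\ZZ[z^{\pm1}]$-modules
\[
K_0^{\gr}(\overline{\cL})/(1-w)\stackrel{\sim}{\lto}K_0^{\gr}(\cL,\gamma).
\]
It sends the class of a nonzero projective module to the class of a nonzero projective module.
\end{proposition}

\begin{proof}
By Lemma \ref{lift} we can identify $K_0^{\gr}(\overline{\cL})$ with $K_0^{\gr}(\cR).$ The required map is given by inverting $t$ and applying (R3). It sends nonzero projective modules to nonzero ones, because $t$ is not a zero divisor in $\cR.$

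The algebras $\cR,$ $\overline{\cL}$ and $\cL$ are regular coherent. Therefore, for each of them, the finitely presented graded modules form an abelian category in which every object has a finite resolution by finitely generated graded projective modules. The Grothendieck group of this category is $K_0^{\gr}.$

The category for $\cR[t^{-1}]$ is the quotient of the category for $\cR$ by the Serre subcategory of modules annihilated by a power of $t.$ Hence our map is surjective, and its kernel is generated by the classes of such modules $X.$

The quotients $t^nX/t^{n+1}X$ are finitely presented bigraded $\overline{\cL}$-modules. Resolving them, we see that the kernel is generated by the classes of finitely generated bigraded projective $\overline{\cL}$-modules, regarded as $\cR$-modules. By Lemma \ref{lift}, these are exactly the modules $Y/tY$ with $Y$ finitely generated bigraded projective over $\cR.$ Finally, $[Y/tY]=(1-w^{-\sigma})[Y].$ Thus the kernel is $(1-w)K_0^{\gr}(\cR).$
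\end{proof}

\subsection{Equality of the determinants}

Proposition \ref{compare} identifies two determinants up to a unit. To find this unit we use the order on the Grothendieck group.

\begin{theorem}\label{main}
Let $E$ and $F$ be irreducible graphs and let $\kk$ be any field. Suppose that a $\kk$-algebra $\cL$ has a compatible pair consisting of an $E$-grading and an $F$-grading. Then there is a polynomial $\Delta\in\ZZ[z,w]$ such that
\[
\Delta(z,1)=\det(1-zA_E),\qquad\Delta(1,w)=\det(1-wA_F).
\]
In particular, $\det(1-A_E)=\det(1-A_F).$
\end{theorem}

\begin{proof}
Choose a Markov system in $\overline{\cL}$ by Lemma \ref{exist}. Let $M(z)$ be its matrix, and put
\[
\Delta(z,w)=\det(1-wM(z)).
\]
The second equality is Corollary \ref{specz}.

By Propositions \ref{present} and \ref{compare}, the module $K_0^{\gr}(\cL,\gamma)$ is generated by the classes of nonzero projective modules $Y_1,\dots,Y_N$ with defining relations
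\begin{equation}\label{relY}
[Y_i]=\sum_lM_{il}(z)\,[Y_l].
\end{equation}
The same module is presented by the matrix $1-zA_E.$ Lemma \ref{fitting} gives
\begin{equation}\label{unit}
\Delta(z,1)=\pm z^n\det(1-zA_E)\ne0.
\end{equation}
By the second part of that lemma, it is enough to show that $\Delta(z,1)$ is a polynomial with constant term $1.$

Put $z_0=\rho(A_E)^{-1},$ so that $0<z_0<1.$ In view of the presentation (\ref{standard}) for the graph $E,$ a strictly positive Perron eigenvector of $A_E$ defines a homomorphism
\[
\lambda:K_0^{\gr}(\cL,\gamma)\lto\RR,\qquad\lambda(zx)=z_0\lambda(x).
\]
It is strictly positive on every nonzero projective module, because such a module corresponds to a nonempty sum of shifts of the modules $vL(E).$ Thus the numbers $\lambda_i=\lambda[Y_i]$ are positive, and (\ref{relY}) gives
\begin{equation}\label{eigen}
\lambda_i=\sum_lM_{il}(z_0)\,\lambda_l.
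\end{equation}

Regard $M(z)$ as a weighted graph on the vertices $1,\dots,N.$ The number of arrows $i\to l$ of weight $a$ is the coefficient of $z^a$ in $M_{il}(z).$ For any such arrow, (\ref{eigen}) gives $\lambda_i\ge z_0^a\lambda_l.$ Equality holds only if no other arrow starts at $i.$

Consider a simple cycle of total weight $a.$ Multiplying these inequalities along the cycle, we get $z_0^a\le1,$ and hence $a\ge0.$ Suppose that $a=0.$ Then all the inequalities are equalities, so the arrows of the cycle are the only arrows starting at its vertices. Therefore $1-M(z)$ is block triangular, and the block of the cycle has determinant $1-z^0=0.$ This contradicts (\ref{unit}).

So every simple cycle has positive weight. The determinant $\Delta(z,w)$ is a sum of terms $\pm z^aw^j$ indexed by the collections of disjoint simple cycles, where $a$ is the total weight and $j$ is the total length of the collection. The empty collection contributes $1,$ and for all others $a>0.$ Hence $\Delta\in1+z\ZZ[z,w],$ which completes the proof.
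\end{proof}

\section{Flow equivalence and some particular cases}\label{cases}

\subsection{A characterization of flow equivalence}

We say that two gradings of an algebra {\sf commute} if they are the two coordinates of a bigrading. Commuting gradings are compatible.

\begin{theorem}\label{flow}
Let $E$ and $F$ be irreducible graphs and let $\kk$ be any field. The following conditions are equivalent:
\begin{itemize}
\item[(1)] the edge shifts of $E$ and $F$ are flow equivalent;
\item[(2)] some $\kk$-algebra has an $E$-grading and an $F$-grading that commute;
\item[(3)] some $\kk$-algebra has a compatible pair consisting of an $E$-grading and an $F$-grading.
\end{itemize}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(3)$ is clear.

Suppose that (3) holds. Then $L(E)$ and $L(F)$ are Morita equivalent, so $\Coker(1-A_E)\cong\Coker(1-A_F).$ The determinants are equal by Theorem \ref{main}. The theorem of Franks \cite{Fr} now gives (1).

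The implication $(1)\Rightarrow(2)$ follows from known results on groupoids. The algebra $L(F)$ is the Steinberg algebra of the graph groupoid $\cG_F,$ which is a minimal ample groupoid with compact unit space. Any continuous homomorphism from $\cG_F$ to a discrete group defines a grading of $L(F),$ and the standard grading comes from a homomorphism $c_F:\cG_F\to\ZZ$ (see \cite{CS}).

If the shifts are flow equivalent, then their groups $\Coker(1-A)$ and their determinants agree. In this case $\cG_E$ is isomorphic to the restriction $\cG_F|_U$ to some nonempty clopen subset $U$ of the unit space \cite[Secs.~5, 6]{Ma}. So we may regard $c_E$ as a homomorphism on $\cG_F|_U.$

By minimality and compactness, we can choose for each unit $x$ an arrow $g_x$ with source $x$ and range in $U,$ in such a way that $g_x$ depends continuously on $x$ and $g_x=x$ for $x\in U.$ The formula
\[
c(g)=c_E\bigl(g_{r(g)}\,g\,g_{s(g)}^{-1}\bigr)
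\]
extends $c_E$ to a continuous homomorphism on $\cG_F.$ The pair $(c,c_F)$ defines a bigrading of $L(F).$ The characteristic function of $U$ is a full idempotent of bidegree $(0,0).$ Its corner, with the first grading, is $L(E)$ with the standard grading. This proves (2).
\end{proof}

\subsection{Locally finite pairs and an example}

Theorem \ref{main} also applies to pairs of gradings that become compatible only after one of them is moved by an automorphism.

\begin{corollary}\label{locfin}
Let $\cL$ have an $E$-grading and an $F$-grading. Suppose that $\cL$ is generated by a finite-dimensional subspace $V$ that is graded for each of them. Then $\det(1-A_E)=\det(1-A_F).$
\end{corollary}

\begin{proof}
Extending scalars, we may assume that $\kk$ is algebraically closed. The automorphisms of $\cL$ that preserve $V$ form a closed subgroup $H\subseteq\operatorname{GL}(V).$ It acts rationally on $\cL,$ and the two gradings are given by two cocharacters of $H.$ All maximal tori of $H$ are conjugate. Hence, after conjugating the second cocharacter by an element of $H,$ we obtain two commuting gradings. The image of an $F$-grading under an automorphism is again an $F$-grading, so Theorem \ref{main} applies.
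\end{proof}

Compatibility is strictly weaker than commutation. Let $L_2$ be the Leavitt path algebra of the graph with one vertex and two loops $x,y.$ The formulas
\[
x\mapsto x+y^2,\qquad y\mapsto y,\qquad x^*\mapsto x^*,\qquad y^*\mapsto y^*-yx^*
\]
define an automorphism $\varphi$ of $L_2.$ Its inverse is obtained by changing the signs of the two added terms. Both $\varphi$ and $\varphi^{-1}$ change each generator only by terms of higher degree. So the standard grading and its image under $\varphi$ have the same positive part, and they are compatible. They do not commute: the element $x+y^2$ has degree $1$ in the new grading, while its standard homogeneous component $y^2$ has degree $2$ in it.

\subsection{The Cuntz splice}

The algebras $L_2$ and $L_{2-}$ are defined by the adjacency matrices
\[
(2)\qquad\text{and}\qquad
\begin{pmatrix}2&1&0\\1&1&1\\0&1&1\end{pmatrix},
\]
for which $\det(1-A)$ equals $-1$ and $1,$ respectively. Theorem \ref{main} and Corollary \ref{locfin} give the following statement.

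\begin{corollary}
Over any field, there is no isomorphism of algebras $\varphi:L_2\to L_{2-}$ with one of the following properties:
\begin{itemize}
\item[(1)] $\varphi$ or $\varphi^{-1}$ sends the positive part, or the negative part, of the standard grading to a graded subspace;
\item[(2)] $\varphi$ sends some finite-dimensional graded generating subspace to a graded subspace.
\end{itemize}
Moreover, $L_2$ and $L_{2-}$ cannot be joined by a chain of Morita equivalences between Leavitt path algebras of irreducible graphs in which every step admits a compatible pair of gradings.
\end{corollary}

\begin{conclusion}
{\rm Over every field, flow equivalence of irreducible graphs is the same as Morita equivalence of their Leavitt path algebras with compatible gradings. Therefore the sign of $\det(1-A)$ is a Morita invariant if and only if any two Morita equivalent algebras of this class admit some equivalence with compatible gradings. The existence of such an equivalence is not proved here.}
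\end{conclusion}

\end{document}
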